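# Katz's lattice problem modulo ℓ² in Sp₄(ℤ_ℓ): a short proof and a correction of the Cullinan–Yelton classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cullinan and Yelton classified the maximal subgroups of $\mathrm{Sp}_4(\mathbb Z_\ell)$ that violate the local–global principle for torsion of order $\ell^2$. Their theorem is false as stated, because one group is missing for $\ell=2$. We give a short, elementary proof of the corrected classification in a sharper form. For odd $\ell$ there are no such subgroups. For $\ell=2$ there are exactly four conjugacy classes of maximal ones.

## 1. Introduction

Let $\ell$ be a prime. Let $T$ be a free $\mathbb Z_\ell$-module of rank 4 with an alternating form $\langle\,,\rangle$ that is nondegenerate modulo $\ell$, as in [CY]. Put $V=T/\ell T$. A bar denotes reduction modulo $\ell$, and $\Gamma(\ell)$ is the kernel of $\mathrm{Sp}(T)\to\mathrm{Sp}(V)$. Call a subgroup $G\subset \mathrm{Sp}(T)$ **exceptional** if

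* **(i)** $\det(g-1)\equiv0\pmod{\ell^2}$ for all $g\in G$, and
* **(ii)** there are no $G$-stable lattices $L'\subset L\subset T$ such that $[L:L']=\ell^2$ and $G$ acts trivially on $L/L'$.

### Previous results

Lang asked whether an abelian variety over a number field, almost all of whose reductions have order divisible by $m$, is isogenous to one whose rational torsion has order divisible by $m$. Katz [K] translated this into a question about lattices. For $m=\ell^2$, a counterexample is a variety whose $\ell$-adic Galois image satisfies (i) and (ii).

Katz proved that the answer is yes for elliptic curves, and for surfaces when $m$ is prime. He also gave counterexamples in dimension at least 3. Serre found an exceptional group for $\ell=2$ in a letter to Katz, described in [CY, §3.4].

The main theorem of Cullinan and Yelton [CY, §1.3] asserts that every maximal exceptional group $G$ satisfies one of the following, where $D_4$ has order 8.

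* **(a)** $\ell=2$, $\bar G\cong D_4\times C_2$ or $S_3\times C_2$, and $[\Gamma(2):G\cap\Gamma(2)]=2$. The composition factors of $V$ have dimensions $1,1,1,1$ or $1,1,2$, respectively.
* **(b)** $\ell=2$, $\bar G\cong S_3$, and $G\supset\Gamma(2)$. The dimensions are $1,1,2$.
* **(c)** $\ell\ge3$, $\bar G\cong\mathbb F_\ell\rtimes\mathbb F_\ell^\times$ or $\mathbb F_\ell\times(\mathbb F_\ell\rtimes\mathbb F_\ell^\times)$, and $G\supset\Gamma(\ell)$. The dimensions are $1,1,1,1$.

To my knowledge, theirs is the only proof in the literature. It runs through the subgroups of a Sylow subgroup of $\mathrm{Sp}_4(\mathbb F_\ell)$, the cosets in an Iwahori subgroup, and the irreducible subgroups of $\mathrm{SL}_2(\mathbb F_\ell)$. The last step uses Dickson's classification and group cohomology.

### The result

**Theorem.**

1. *If $\ell$ is odd, $\mathrm{Sp}(T)$ has no exceptional subgroup.*
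2. *If $\ell=2$, every exceptional subgroup lies in a maximal one. The maximal ones form exactly four conjugacy classes, represented by the groups $G_1,\dots,G_4$ defined in §3.*

| $G$ | $\bar G$ | $[\Gamma(2):G\cap\Gamma(2)]$ | dimensions of the factors of $V$ | case in [CY] |
|---|---|---|---|---|
| $G_1$ | $D_4\times C_2$ | 2 | 1, 1, 1, 1 | (a) |
| $G_2$ | $S_3\times C_2$ | 2 | 1, 1, 2 | (a) |
| $G_3$ | $S_3$ | 1 | 1, 1, 2 | (b) |
| $G_4$ | $A_4$ | 1 | 1, 1, 2 | **missing** |

The group $G_4$ refutes the literal statement in [CY]. The Theorem proves that statement for every prime and every group other than the conjugates of $G_4$. It also shows that case (c) never occurs, and it determines the groups up to conjugacy. We do not need the standing assumptions of [CY, §1.2] on a fixed vector and on $G\cap\Gamma(\ell)$. Section 6 locates the errors in [CY] and recovers their negative answer to Lang's question modulo $\ell^2$.

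### Why the proof is simpler

On the stabilizer of a nonzero vector of $V$, the quantity $\det(g-1)/\ell$ factors modulo $\ell$ as $\pm f(g)F(g)$. Here $f$ is a homomorphism and $F$ is an affine function of the middle $2\times2$ block of $g$.

If $\bar G$ is an $\ell$-group, condition (i) then says that a vector space is covered by three hyperplanes. Otherwise we multiply by an element whose reduction has order prime to $\ell$. For odd $\ell$, the Cayley–Hamilton identity and a dimension count finish the proof. For $\ell=2$, we read off the three remaining groups. No subgroup classification or cohomology is used. The only input beyond elementary algebra is the Brauer–Nesbitt theorem.

The homomorphisms $f,\alpha,\gamma$ and the group $G_1$ come from Serre's example as presented in [CY]. Lemma 2 extends a determinant formula that [CY] gives for the Iwahori subgroup, and Lemma 3 also appears there. The first paragraph of the proof of Lemma 1 is a special case of Katz's result on surfaces, and the use of Brauer–Nesbitt is his idea. All of these are proved here.

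## 2. Three lemmas

A **trivial plane** is a two-dimensional subquotient of the $G$-module $V$ on which $G$ acts trivially. Taking preimages in $T$ shows that an exceptional group has no trivial plane.

A group is never the union of two proper subgroups. We use this in the following form.

> **(U)** If two homomorphisms from a group to $\mathbb F_\ell$ are nonzero, then they are both nonzero at some element.

**Lemma 1.** *Let $G$ be exceptional. If $\ell=2$, then $G$ fixes a nonzero vector of $V$. If $\ell$ is odd, the same holds after possibly replacing $T$ by another stable lattice and rescaling the form, and $G$ remains exceptional.*

*Proof.* By (i), each $\bar g\in\bar G$ has eigenvalue 1. Being symplectic, it has eigenvalues $1,1,\lambda,\lambda^{-1}$. Its eigenvalues on $\Lambda^2V$ are therefore $1,1,\lambda,\lambda,\lambda^{-1},\lambda^{-1}$. So each element of $\bar G$ has the same characteristic polynomial on $V\oplus V$ as on $\Lambda^2V\oplus\mathbf 1\oplus\mathbf 1$. By the Brauer–Nesbitt theorem [CR, (30.16)], two representations of a finite group over $\mathbb F_\ell$ with this property have the same composition factors. Hence $V$ has a trivial composition factor.

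Suppose $V^G=0$, and let $X$ be an irreducible submodule. Then $X\ne V$, and $X$ is either nondegenerate or totally isotropic. Note that if a symplectic plane has one trivial composition factor, then both factors are trivial, since the determinant is 1. If $X$ were nondegenerate, one summand of $V=X\oplus X^\perp$ would therefore contain a nonzero fixed vector. So $X$ is totally isotropic.

The modules $X$ and $V/X^\perp\cong X^*$ are irreducible and nontrivial, so the trivial factor occurs in $X^\perp/X$. Thus $X$ is a line with nontrivial action, which forces $\ell$ to be odd. Both factors of the symplectic plane $X^\perp/X$ are trivial. Choose a stable plane $Y$ with $X\subset Y\subset X^\perp$, and let $T'$ be its preimage in $T$.

Since $Y=Y^\perp$, the form $\ell^{-1}\langle\,,\rangle$ is perfect on $T'$. Moreover
$$T'/\ell T'\ \supset\ \ell T/\ell T'\ \cong\ V/Y\ \supset\ X^\perp/Y,$$
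and $G$ acts trivially on the line $X^\perp/Y$. Finally, (i) and (ii) do not depend on the stable lattice, since any pair of lattices can be scaled into it. ∎

### Coordinates

Fix $0\neq v\in V$, and let $P$ be its stabilizer in $\mathrm{Sp}(T)$. Choose $e\in V$ with $\langle e,v\rangle=1$. Put $U=\operatorname{span}(e,v)$ and $W=U^\perp$, and choose a basis $w_1,w_2$ of $W$ with $\langle w_1,w_2\rangle=1$.

By Gram–Schmidt, every such symplectic basis $(e,w_1,w_2,v)$ of $V$ lifts to one of $T$. Hence $\mathrm{Sp}(T)\to\mathrm{Sp}(V)$ is onto, and any two choices of basis are conjugate under $\mathrm{Sp}(T)$.

The elements of $\bar P$ are exactly the maps
$$v\mapsto v,\qquad e\mapsto e+a+dv,\qquad w\mapsto \pi w+\langle\pi w,a\rangle v\quad(w\in W),$$
with $(\pi,a,d)\in \mathrm{SL}(W)\times W\times\mathbb F_\ell$. We regard $\pi,a,d$ as functions on $P$. The group law is
$$(\pi,a,d)(\pi',a',d')=\bigl(\pi\pi',\ a+\pi a',\ d+d'+\langle\pi a',a\rangle\bigr).\tag{1}$$

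For $g\in P$ and a lift $x\in T$ of $v$, put
$$f(g)=\bigl\langle\,\overline{(gx-x)/\ell},\ v\,\bigr\rangle\in\mathbb F_\ell .$$
This does not depend on $x$, because $(g-1)V\subset v^\perp$. It is a homomorphism, because $(gh-1)x=(g-1)hx+(h-1)x$ and $hx$ is another lift of $v$.

**Lemma 2.** *For $g\in P$ with $\bar g=(\pi,a,d)$, put*
$$F(g)=(2-\operatorname{tr}\pi)\,d+\langle\pi a,a\rangle .$$
*Then $\det(g-1)\equiv\pm\,\ell f(g)F(g)\pmod{\ell^2}$. In particular, a subgroup of $P$ satisfies* (i) *if and only if $fF=0$ on it.*

*Proof.* Write $g-1$ in a lifted symplectic basis. The $e$-row and the $v$-column are divisible by $\ell$, and their common entry is $\ell f(g)$ modulo $\ell^2$. Every term of the determinant that avoids this entry is divisible by $\ell^2$. Modulo $\ell$ and up to sign, the complementary minor is
$$\det\begin{pmatrix}\pi-1&a\\ \langle\pi(\cdot),a\rangle&d\end{pmatrix}
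=d\det(\pi-1)-\langle\pi\operatorname{adj}(\pi-1)a,\,a\rangle .$$
In $\mathrm{SL}_2$ we have $\det(\pi-1)=2-\operatorname{tr}\pi$ and $\operatorname{adj}(\pi-1)=\pi^{-1}-1$. So the minor equals $F(g)$. ∎

**Lemma 3.** *If $G\subset P$ is exceptional, then $f$ is nonzero on $G$.*

*Proof.* Let $L$ and $M$ be the preimages in $T$ of $\mathbb F_\ell v$ and $v^\perp$. Then $L\supset\ell T\supset\ell M$ are stable lattices, and each step has index $\ell$. We always have $(g-1)\ell T\subset \ell M$. If $f(g)=0$, then $g-1$ also sends the lifts of $v$ into $\ell M$. So if $f$ vanished on $G$, the action on $L/\ell M$ would be trivial. ∎

## 3. The four groups

For any $\ell$, let $I=\{g\in P:\pi w_2=w_2\}$. On $I$, define $\alpha$ and $\gamma$ by
$$\alpha=\langle a,w_2\rangle,\qquad \pi w_1=w_1+\gamma w_2 .$$
By (1), both are homomorphisms $I\to\mathbb F_\ell$. Since $\operatorname{tr}\pi=2$ and $\pi a=a+\alpha\gamma w_2$, we have
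$$F=-\alpha^2\gamma\quad\text{on } I.\tag{2}$$

For the rest of this section let $\ell=2$. Then $\mathrm{SL}(W)\cong S_3$ permutes the three nonzero vectors of $W$. Let $s:P\to\mathbb F_2$ be the sign of $\pi$, so that $s=1$ exactly when $\pi$ has order 2.

Define $q:W\to\mathbb F_2$ by $q(0)=0$ and $q(a)=1$ for $a\neq0$. Then $q(a+a')=q(a)+q(a')+\langle a,a'\rangle$. By (1), the function
$$c=d+q(a)$$
is therefore a homomorphism $P\to\mathbb F_2$. The definition of $F$ gives
$$F=\begin{cases}0&\text{if }\pi=1,\\ c&\text{if $\pi$ has order 3},\\ \langle\pi a,a\rangle&\text{if $\pi$ has order 2.}\end{cases}\tag{3}$$
Note that $\langle\pi a,a\rangle=0$ if and only if $\pi a=a$.

The condition $a=0$ defines a subgroup of $P$, so the following are groups:
$$\begin{aligned}
G_1&=\{g\in I: f+\alpha+\gamma=0\}, & G_2&=\{g\in P: a=0,\ f=s\},\\
G_3&=\{g\in P: a=0,\ c=s\}, & G_4&=\{g\in P: s=c=0\}.
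\end{aligned}$$

We now check the table. For $y\in T$, the transvection
$$h_y:x\mapsto x+2\langle x,y\rangle y$$
lies in $\Gamma(2)$, and $f(h_y)=\langle v,\bar y\rangle$. So $\Gamma_0=\Gamma(2)\cap\ker f$ has index 2 in $\Gamma(2)$. It follows that the equations involving $f$ do not restrict the reductions of $G_1$ and $G_2$, and that both groups meet $\Gamma(2)$ in $\Gamma_0$. The groups $G_3$ and $G_4$ contain $\Gamma(2)$.

The affine map $w\mapsto\pi w+a$ permutes the four points of $W$. Together with $c$, it gives an isomorphism $\bar P\cong S_4\times C_2$, under which $s$ is the sign of $S_4$. Thus:

* $\bar G_1=\bar I$ has order 16, so it is a Sylow 2-subgroup $D_4\times C_2$;
* $\bar G_2=S_3\times C_2$;
* $\bar G_3\cong S_3$ is the graph of the sign character of $S_3$;
* $\bar G_4=A_4$.

The filtration $\mathbb F_2v\subset v^\perp\subset V$ gives the composition factors. Indeed, $\pi(G_1)$ is unipotent, while $\pi(G_i)$ contains an element of order 3 for $i\ge2$.

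## 4. Every exceptional group lies in some $G_i$

Let $G$ be exceptional. We show that $\ell=2$ and that $G\subset G_i$ for some $i$ and some choice of symplectic basis. By Lemmas 1–3, we may assume that
$$G\subset P,\qquad f\ne0\text{ on }G,\qquad fF=0\text{ on }G .$$
When $\ell=2$, the lattice $T$ has not been changed.

### Case A: $\bar G$ is an $\ell$-group

The $\ell$-group $\pi(G)$ fixes a nonzero vector of $W$, which we take as $w_2$. So $G\subset I$. If $\alpha=0$ on $G$, then $\operatorname{span}(w_2,v)$ is a trivial plane. If $\gamma=0$ on $G$, then $v^\perp/\mathbb F_\ell v$ is a trivial plane. Hence no coordinate vanishes identically on the subspace
$$E=(f,\alpha,\gamma)(G)\subset\mathbb F_\ell^3 .$$

By (2), every vector of $E$ has a zero coordinate. So $E$ is the union of three hyperplanes of $E$, all containing $0$. This gives $|E|<3|E|/\ell$, so $\ell=2$.

Now $(1,1,1)\notin E$. Also $(1,0,0)\notin E$: by (U), $E$ contains a vector $(*,1,1)$, and the two together would put $(1,1,1)$ in $E$. By symmetry, $E$ contains no vector with exactly one nonzero coordinate. Thus $f+\alpha+\gamma=0$ on $G$, that is, $G\subset G_1$.

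### Case B: $\bar G$ is not an $\ell$-group

Choose $t\in G$ such that $\bar t$ has prime order different from $\ell$. Replacing $t$ by $t^\ell$, we may assume $f(t)=0$. Replace $e$ by the average of its $\bar t$-orbit, and change $U$ and $W$ accordingly. Then $\bar t=(\tau,0,0)$. Since $\tau$ is not unipotent, $\operatorname{tr}\tau\ne2$.

Let $u\in G$ satisfy $f(u)\ne0$, and write $\bar u=(\pi,a,d)$. For every integer $k$ we have $f(ut^k)=f(u)\neq0$. Hence
$$\overline{ut^k}=(\pi\tau^k,a,d)\qquad\text{and}\qquad F(ut^k)=0.\tag{4}$$

**Suppose $\ell$ is odd.** For fixed $a$ and $d$, the function $F$ is $2d$ plus a linear function of $\pi$. By Cayley–Hamilton, $\tau+\tau^{-1}$ is the scalar $\operatorname{tr}\tau$. So (4) gives
$$0=F(ut)+F(ut^{-1})-(\operatorname{tr}\tau)F(u)=2(2-\operatorname{tr}\tau)\,d .$$
Thus $\langle e,ue\rangle=d=0$ whenever $f(u)\ne0$. Equivalently,
$$\langle ge,he\rangle=0\quad\text{for all }g,h\in G\text{ with }f(g)\ne f(h).\tag{5}$$

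Suppose that $\langle e,ge\rangle\ne0$ for some $g\in G$. Then $f(g)=0$, and $H=\operatorname{span}(e,ge)$ is a nondegenerate plane. Take $u\in G$ with $f(u)\ne0$. The values $0,f(u),2f(u)$ are distinct, so by (5) the nondegenerate planes $H,uH,u^2H$ are mutually orthogonal. This is impossible in dimension 4.

The submodule $M$ spanned by the orbit $Ge$ is therefore totally isotropic. In particular $v\notin M$. For every $g\in G$ we have $ge-e\in M\cap v^\perp$. So
$$(M+\mathbb F_\ell v)/(M\cap v^\perp)$$
is a trivial plane, with basis $e,v$. This is a contradiction. Together with Case A, it proves part 1 of the Theorem.

**Suppose $\ell=2$.** Then $\tau$ has order 3. If $s(u)=0$, some $\pi\tau^k$ has order 3. If $s(u)=1$, the $\pi\tau^k$ are the three involutions of $\mathrm{SL}(W)$, which have no common nonzero fixed vector. So (3) and (4) give, for all $u\in G$,
$$f(u)=1,\ s(u)=0\ \Longrightarrow\ c(u)=0,\tag{6}$$
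$$f(u)=1,\ s(u)=1\ \Longrightarrow\ a(u)=0.\tag{7}$$

If $s=0$ on $G$, then (6) and (U) give $c=0$ on $G$. So $G\subset G_4$.

Otherwise, by (U), there are elements $u\in G$ with $f(u)=s(u)=1$. They generate a normal subgroup $N$, which contains $t=u^{-1}(ut)$. By (7), $N$ fixes the class of $e$ in $V/\mathbb F_2v$. This class is the only nonzero vector of $V/\mathbb F_2v$ fixed by $t$. Since $N$ is normal, $G$ fixes it too. Hence $a=0$ on $G$.

If $f=s$ on $G$, we get $G\subset G_2$. If not, then $f$ is nonzero on $G\cap\ker s$. By (6) and (U), $c$ vanishes on that subgroup, so $c=0$ or $c=s$ on $G$. If $c=0$, then $d=0$ and $U$ is a trivial plane. So $c=s$, and $G\subset G_3$. ∎

## 5. The four groups are exceptional and maximal

Let $\ell=2$.

**Condition (i).** We check that $fF=0$. On $G_1$, the values $f,\alpha,\gamma$ are never all 1, so (2) applies. For the other groups use (3). On $G_2$, $f=1$ forces $\pi$ to have order 2, and $a=0$ then gives $F=0$. On $G_3$ and $G_4$, $F$ vanishes identically.

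**There is no trivial plane.** The group $G_1$ contains an element $g$ with $\alpha=\gamma=1$. Its $3\times3$ minor $F(g)$ is nonzero, so the unipotent map $\bar g$ is a single Jordan block. Such a map acts nontrivially on every two-dimensional subquotient.

For $i\ge2$, the group $\bar G_i$ contains $\bar t=(\tau,0,0)$ with $\tau$ of order 3. The projection of $V=U\oplus W$ onto $U$ is $1+\bar t+\bar t^2$. So every submodule is the sum of its intersections with $U$ and $W$. A trivial plane $X/Y$ must have $X\cap W=Y\cap W$, and hence $U\subset X$ and $Y\subset W$. Then $ge-e=a+dv$ lies in $W$ for all $g$, so $d=0$ on $G_i$. But each of the three groups has an element with $d=1$:

* $(1,0,1)\in\bar G_2$;
* $(\pi,0,1)\in\bar G_3$, for $\pi$ of order 2;
* $(1,w_1,1)\in\bar G_4$.

**Condition (ii).** Each $G_i$ contains $\Gamma_0$, and $f$ is nonzero on each $G_i$. Suppose $G_i$ acts trivially on a lattice quotient $L/L'$ of order 4. After scaling, $L\subset T$ and $L$ contains some $x\notin2T$. Then $gx-x\in L'$ for all $g\in G_i$. We claim that the subspace
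$$D=\{\bar z: z\in T,\ 2z\in L'\}$$
is all of $V$.

* Suppose $\bar x\neq v$. Choose $y_0\in T$ with $\langle\bar x,\bar y_0\rangle=0$ and $\langle v,\bar y_0\rangle=1$. Let $y\in T$ satisfy $\langle\bar x,\bar y\rangle=1$. One of $h_y$ and $h_yh_{y_0}$ lies in $\Gamma_0$, and both move $x$ by $2y$ modulo $4T$. So $\bar y\in D$. These vectors $\bar y$ span $V$.
* Suppose $\bar x=v$. For $\bar y,\bar y'\notin v^\perp$, the element $h_yh_{y'}$ lies in $\Gamma_0$ and moves $x$ by $2(y+y')$ modulo $4T$. So $D\supset v^\perp$. An element of $G_i$ with $f=1$ supplies a vector of $D$ outside $v^\perp$.

So $D=V$, and Nakayama's lemma gives $L'\supset2T$. Then $L/L'$ is a trivial plane, which we have excluded. Hence each $G_i$ is exceptional.

**Maximality.** Suppose $G_i\subset G$ with $G$ exceptional. By §4, $G$ lies in a conjugate of some $G_j$, so $\bar G_i$ embeds in $\bar G_j$. By the table, either $i=j$ or $(i,j)=(3,2)$. The second option is impossible, since $G_3$ contains the normal subgroup $\Gamma(2)$ and $G_2$ does not. So $i=j$, and comparing the finite indices in $\mathrm{Sp}(T)$ gives $G=G_i$.

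The four groups are pairwise nonconjugate, because their reductions are not isomorphic. With §4, this proves the Theorem. ∎

## 6. Comparison with [CY], and Lang's question

Nothing in this section is used in the proof above.

**The missing group.** A lemma in [CY, §5.1] asserts, in our notation, that $a$ vanishes on $G\cap\ker\pi$ when $G$ is exceptional and $\pi(G)$ is irreducible. This fails for $G_4$. For $\ell=2$, the proof there treats $d$ as a homomorphism on $\ker\pi$. By (1) it is not one. The correct homomorphism is $c=d+q(a)$.

**The examples for odd $\ell$.** Two explicit groups are offered in [CY, §4] as instances of case (c). In the basis $e_1,\dots,e_4$ used there, both fix $e_4$ modulo $\ell$.

* The first acts by $e_1\mapsto e_1+\beta e_3$ and $e_3\mapsto\epsilon^{-1}e_3$. So $\operatorname{span}(e_1,e_3,e_4)/\operatorname{span}(e_3)$ is a trivial plane.
* The second acts by $e_1\mapsto e_1+\alpha e_2$ and $e_2\mapsto\epsilon e_2$. So $\operatorname{span}(e_1,e_2,e_4)/\operatorname{span}(e_2)$ is a trivial plane.

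Neither group satisfies (ii). The arithmetic conclusion drawn from them is nevertheless true, once nontrivial multipliers are allowed.

**Proposition.** *For every prime $\ell$, Lang's question for $m=\ell^2$ has a negative answer for some absolutely simple abelian surface over a number field.*

*Proof.* By [LSTX, Theorem 1.2], over every number field $K\neq\mathbb Q$ there is a genus 2 Jacobian whose adelic Galois image consists of all similitudes with multiplier in the image of the cyclotomic character. For $K=\mathbb Q(\sqrt[3]2)$ this image is $\mathrm{GSp}_4(\hat{\mathbb Z})$. Passing to finite extensions realizes every open subgroup of $\mathrm{GSp}(T)$ as an $\ell$-adic image. The surface is absolutely simple, since open subgroups act irreducibly on $T\otimes\mathbb Q_\ell$. By Katz's reformulation, it suffices to find an open subgroup of $\mathrm{GSp}(T)$ satisfying (i) and (ii).

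For $\ell=2$, take the product of any $G_i$ with the group of similitudes congruent to 1 modulo 4, as in [CY, §1.2].

For odd $\ell$ we use a Klein four-group, in the spirit of Katz's example in dimension 3. Take the full preimage in $\mathrm{GSp}(T)$ of
$$\{\operatorname{diag}(1,\epsilon,\eta,\epsilon\eta):\epsilon,\eta=\pm1\},$$
written in the basis $e,w_1,w_2,v$. Each of these matrices has at least two diagonal entries equal to 1, so (i) holds.

Suppose $L/L'$ violates (ii), scaled so that $L\subset T$ contains some $x\notin\ell T$. The transvections in $\Gamma(\ell)$ give $\ell\langle x,y\rangle y\in L'$ for all $y\in T$. Hence $L'\supset\ell T$, and $L/L'$ is a trivial plane. But $V$ has only one trivial composition factor. So (ii) holds. ∎
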